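\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{outl}{Outline}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ab}{ab}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakz}{\mathfrak{z}}

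\title{Quasihomomorphisms to locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douba, Fournier-Facio, Hughes and Machado showed that a quasihomomorphism to a real algebraic group can be boundedly modified so that its defect lies in a bounded normal set. We treat arbitrary locally compact targets. The defect group can always be made compact-by-nilpotent, and the defect can be made normal after a compact quotient and a cocompact enlargement of the target. For totally disconnected targets neither operation is needed, which answers a question of those authors. For connected Lie groups the enlargement can be necessary, which disproves the extension of their theorem that they expected.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ is a discrete group, $G$ is a locally compact Hausdorff group, and \emph{bounded} means relatively compact. The \emph{defect set} of a map $f\colon\Gamma\to G$ is
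\[D_f=\{f(y)^{-1}f(x)^{-1}f(xy) : x,y\in\Gamma\},\]
and its \emph{defect group} is $\Delta_f=\overline{\langle D_f\rangle}$. One calls $f$ a \emph{quasihomomorphism} when $D_f$ is bounded. As in \cite{DFHM}, a \emph{bounded modification} of $f$ is a quasihomomorphism $f'\colon\Gamma'\to G'$, from a finite-index subgroup of $\Gamma$ to a closed subgroup of $G$, for which $\{f(x)^{-1}f'(x):x\in\Gamma'\}$ is bounded. A quasihomomorphism has \emph{normal defect} if its defect set lies in a bounded conjugation-invariant subset of its target. This holds, for instance, if the defect set lies in a \emph{rigid} subgroup, by which we mean a closed normal subgroup $A\cong\RR^n$ on which conjugation preserves a Euclidean norm.

We prove the following structure theorem, which has no hypothesis on either group.

\begin{thmx}[Main theorem]\label{main}
Let $f\colon\Gamma\to G$ be a quasihomomorphism to a locally compact group. There are a bounded modification $f'\colon\Gamma'\to G'$ and a compact normal subgroup $C\lhd G'$, contained in $\Delta_{f'}$, with the following properties.
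\begin{enumerate}
\item $\Delta_{f'}/C$ is a compactly generated torsion-free nilpotent Lie group.
\item $G'/C$ is a closed cocompact subgroup of a locally compact group $\widehat G$, and the induced map $\Gamma'\to\widehat G$ has a bounded modification $f''\colon\Gamma'\to G''$ whose defect set lies in a rigid subgroup of $G''$. In particular, $f''$ has normal defect.
\end{enumerate}
\end{thmx}

Results of this kind were known for two classes of targets. When $G$ is discrete, Fujiwara--Kapovich \cite{FK} found a bounded modification with central defect. When $G$ is a real linear algebraic group, Douba, Fournier-Facio, Hughes and Machado \cite{DFHM} found one with normal defect, indeed with defect in a rigid subgroup modulo a compact normal subgroup, and they showed that central defect cannot be achieved in general. In that setting the target does not have to be enlarged; we recover their normal defect theorem from Theorem \ref{main} in Remark \ref{algebraic}. For general locally compact targets, Hrushovski \cite[Appendix C]{Hru} analysed the situation in which the defect is \emph{assumed} to be normal, as it is for the quasihomomorphisms that model approximate subgroups. The notion of a rigid subgroup is his.

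The introduction of \cite{DFHM} ends with two problems. One asks whether the normal defect theorem can fail for a totally disconnected target, a question left open even for $\Gamma=\ZZ$. It cannot. In fact the conclusion of Fujiwara--Kapovich holds modulo a compact subgroup.

\begin{thmx}\label{tdlc}
If $G$ is totally disconnected, then $f'$ and $C$ in Theorem \ref{main} can be chosen so that $\Delta_{f'}/C\cong\ZZ^n$ is central in $G'/C$. In particular, $f'$ itself has normal defect.
\end{thmx}

This covers algebraic groups over non-Archimedean local fields of any characteristic, for which \cite{DFHM} treats the simple Zariski-dense case. It also covers non-linear targets such as automorphism groups of locally finite graphs.

The other problem is the expectation that the normal defect theorem holds for all real Lie groups, and hence for all connected locally compact groups. This is false.

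\begin{thmx}\label{counterexample}
For every $c\geq2$ there are a connected, simply connected solvable Lie group $G$ and a quasihomomorphism $f\colon\ZZ\to G$ such that no bounded modification of $f$ has normal defect. Moreover, the defect group of every bounded modification of $f$ is nilpotent of class exactly $c$.
\end{thmx}

These groups have no non-trivial compact subgroups. So both parts of Theorem \ref{main} are sharp: there is no bound on the nilpotency class in (1), and the passage to $\widehat G$ in (2) cannot be omitted.

The cohomological corollary of \cite{DFHM} extends to all targets in the following form. It applies, for example, to every amenable group $\Gamma$.

\begin{corx}\label{h2b}
Suppose that $H^2_b(\Gamma;\pi)=0$ for every finite-dimensional orthogonal representation $\pi$ of $\Gamma$. Then $f''$ in Theorem \ref{main} can be chosen to be a homomorphism.
\end{corx}

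As in \cite{FK,DFHM}, the proofs study how $f(\Gamma)$ acts on $\Delta_f$ by conjugation. The action has bounded orbits on the dense subgroup $\langle D_f\rangle$, and a main step in \cite{DFHM} extends this bound to the closure. We do not prove such an extension for general targets. Instead we shrink the defect group repeatedly, using a version of the Frattini argument. In the totally disconnected case this pushes $f$ into the Levi subgroups of Willis's theory \cite{W94,BW}. The main difficulty there is that a map at bounded distance from $f$ need not be a quasihomomorphism, and we overcome it with a volume estimate in locally elliptic groups (Lemma \ref{proper}).

\begin{outl}
Section \ref{s:gen} sets up the modifications that we use. Section \ref{s:tdlc} deals with totally disconnected defect groups and proves Theorem \ref{tdlc}. Section \ref{s:lie} deals with Lie defect groups. The two cases are combined in Section \ref{s:proof} to prove Theorem \ref{main} and Corollary \ref{h2b}. Section \ref{s:cex} proves Theorem \ref{counterexample} and can be read on its own.
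\end{outl}

\section{Generalities on modifications}\label{s:gen}

\begin{notn}
We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. For subsets, $X^Y=\{x^y:x\in X,\ y\in Y\}$, while an integer exponent denotes a product set. Given a quasihomomorphism $f$, we put
\[d_f(x,y)=f(y)^{-1}f(x)^{-1}f(xy),\qquad S=D_f\cup D_f^{-1}\cup\{1\},\qquad\Lambda_f=\langle D_f\rangle,\]
and we drop the subscript $f$ when it is clear. The group $\Delta=\overline\Lambda$ is compactly generated, by $\overline S$ and any compact identity neighbourhood. Its identity component is $\Delta^0$.
\end{notn}

Expanding $f(xyz)$ in two ways gives the identity of \cite[Section 2]{FK}:
\begin{equation}\label{cocycle}
d(x,y)^{f(z)}=d(y,z)\,d(x,yz)\,d(xy,z)^{-1}.
\end{equation}
Thus $S^{f(\Gamma)}\subset S^3$. Since $f(1)=d(1,1)^{-1}\in S$, we also have
\begin{equation}\label{products}
f(\Gamma)^2\subset f(\Gamma)S,\qquad f(\Gamma)^{-1}f(\Gamma)\subset f(\Gamma)S,\qquad f(\Gamma)^{-1}\subset f(\Gamma)S^2.
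\end{equation}
In particular, $f(\Gamma)$ normalises $\Lambda$ and $\Delta$.

\begin{defn}
A subset $B\subset G$ is \emph{tame} (for $f$) if $B^{f(\Gamma)}$ is bounded. A \emph{correction} of $f$ is a map $fb\colon x\mapsto f(x)b(x)$, defined on a finite-index subgroup $\Gamma'<\Gamma$, where $b\colon\Gamma'\to\Delta$ has tame image.
\end{defn}

Tame sets are bounded, and are stable under subsets, finite unions, products and inverses. The sets $S^m$ are tame, and hence so are finite subsets of $\Lambda$. By \eqref{products}, if $B$ is tame then $B^{f(\Gamma)}$ is tame and $B^{f(\Gamma)^{-1}}$ is bounded. Tameness can be tested on a finite-index subgroup $\Gamma'$, because $f(\Gamma)\subset f(\Gamma')f(T)S$ for a finite transversal $T$.

\begin{lemma}\label{correction}
Let $\Gamma'<\Gamma$ have finite index and let $b\colon\Gamma'\to G$ have tame image. Then $fb$ is a bounded modification of $f$ with the same tame sets as $f$. If $fb$ is a correction, then $\Delta_{fb}\subset\Delta_f$, and every correction of $fb$ is a correction of $f$.
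\end{lemma}

\begin{proof}
The statements on defects follow from
\begin{equation}\label{newdefect}
d_{fb}(x,y)=b(y)^{-1}\,\big(b(x)^{-1}\big)^{f(y)}\,d_f(x,y)\,b(xy).
\end{equation}
As $b$ is bounded, $B^{(fb)(\Gamma')}$ is bounded exactly when $B^{f(\Gamma')}$ is. So the tame sets agree, and the last statement follows.
\end{proof}

Until Section \ref{s:endgame} we always replace $G$ by $\overline{\langle f(\Gamma)\rangle}$, and we do so again after each correction. Thus $\Delta$ is normal in $G$.

\begin{remark}\label{lifting}
Let $R<\Delta$ be closed and normal in $G$, and let $q\colon G\to G/R$ be the quotient. Then $qf$ is a quasihomomorphism with defect group $\Delta/R$. We say that a correction $(qf)\bar b$ \emph{lifts} if it equals $qf'$ for a correction $f'$ of $f$. In that case $q(\Delta_{f'})$ is dense in $\Delta_{qf'}$.

A correction lifts if $\bar b$ takes finitely many values, all in $q(\Lambda)$. If $R$ is compact, then preimages of tame sets are tame, so every correction lifts, and $\Delta_{qf'}\cong\Delta_{f'}/(R\cap\Delta_{f'})$.
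\end{remark}

The next lemma abstracts the argument of \cite{FK} for discrete targets.

\begin{lemma}\label{finite}
Let $\Theta<G$ be a subgroup such that $f(\Gamma)$ meets only finitely many cosets $\Theta g$. Then $f$ has a correction $fb$ with values in $\Theta$, where $b$ takes finitely many values, all in $\Lambda$.

In particular, if $O$ is an open subgroup of $\Delta$ that is normal in $G$, then $f$ has a correction whose values centralise $\Delta/O$.
\end{lemma}

\begin{proof}
Intersecting $\Theta$ with $E=\langle f(\Gamma)\rangle$, we may assume that $\Theta<E$. Since $f$ induces a surjective homomorphism $\Gamma\to E/\Lambda$, the set $\Gamma'=f^{-1}(\Theta\Lambda)$ is a finite-index subgroup. Each of the finitely many cosets $\Theta f(x)$ with $x\in\Gamma'$ contains an element of $\Lambda$. Choose one for each coset, and let $b(x)$ be its inverse.

For the second statement, $S$ generates the discrete group $\Delta/O$, in which $S^3$ has finite image. So $f(\Gamma)$ induces finitely many automorphisms of $\Delta/O$, and we take $\Theta$ to be the kernel of $G\to\Aut(\Delta/O)$.
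\end{proof}

We also need a continuous version, which is our form of the Frattini argument. The map $r$ that it produces is bounded, but is not asserted to have tame image.

\begin{lemma}\label{frattini}
Let $\sim$ be an equivalence relation on $\Delta$ that is invariant under conjugation by $G$. Let $t\in\Delta$ be such that $T=\overline{t^{f(\Gamma)}}$ is compact. Suppose that for every $g\in T$ there is a compact set $K_g\subset\Delta$ such that every element of $T$ close enough to $g$ is equivalent to an element of $g^{K_g}$. Let $\Theta=\{h\in G:t^h\sim t\}$. Then there are a finite-index subgroup $\Gamma'<\Gamma$ and a bounded map $r\colon\Gamma'\to\Delta$ with $f(x)\in\Theta r(x)$ for all $x\in\Gamma'$.
\end{lemma}

\begin{proof}
Cover $T$ by finitely many relatively open sets $O_i\ni g_i$ as in the hypothesis, and choose $x_i\in\Gamma$ with $t^{f(x_i)}\in O_i$. If $t^{f(x)}\in O_i$, then both $t^{f(x)}$ and $t^{f(x_i)}$ are equivalent to elements of $g_i^{K_{g_i}}$, so
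\[f(x)\in\Theta f(x_i)K_{g_i}^{-1}K_{g_i}.\]
Hence $x\in\Gamma'x_i$, where $\Gamma'$ is the subgroup $f^{-1}(\Theta\Delta)$. This shows that $\Gamma'$ has finite index. If $x\in\Gamma'$, then $x_i\in\Gamma'$, and in the display we can replace $f(x_i)$ by a fixed element of $\Delta\cap\Theta f(x_i)$.
\end{proof}

\section{The totally disconnected case}\label{s:tdlc}

In this section $\Delta$ is totally disconnected; $G$ need not be. Our goal is the following.

\begin{prop}\label{tdlc prop}
There is a correction $f'$ of $f$ such that $\Delta_{f'}$ has a compact open normal subgroup with quotient $\ZZ^m$, for some $m\geq0$.
\end{prop}

A locally compact group is \emph{locally elliptic} if each of its compact subsets lies in a compact subgroup. By a theorem of Platonov, this class is closed under extensions, and every locally compact group has a largest closed normal locally elliptic subgroup, its \emph{locally elliptic radical}. The quotient by the radical has trivial radical. See \cite[Section 4.D]{CH}.

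\subsection{Modulo the locally elliptic radical}

\begin{lemma}\label{no limits}
Suppose that $\Delta$ has trivial locally elliptic radical. Let $(v_i)$ be a net in $\Delta$ tending to $1$, and let $(x_i)$ be a net in $\Gamma$ with the same index set. If $v_i^{f(x_i)}$ converges, then its limit is $1$.
\end{lemma}

\begin{proof}
Fix $(x_i)$, and let $N$ be the set of all limits obtained as $(v_i)$ varies. This is a subgroup of $\Delta$. For $\lambda\in\Lambda$, the elements $\lambda_i=f(x_i)\lambda f(x_i)^{-1}$ stay in a bounded set. Hence $v_i^{\lambda_i}\to1$, while $(v_i^{\lambda_i})^{f(x_i)}=(v_i^{f(x_i)})^\lambda$. So $\Lambda$ normalises $N$, and $\overline N\lhd\Delta$.

Let $U<\Delta$ be a compact open subgroup. Every compact subset of the open subgroup $\overline NU=NU$ lies in a compact set $K\subset NU$ with $K=K^{-1}=UKU$. Such a set is a finite union of cosets $nU$ with $n\in N$. For large $i$, the compact group $W=U^{f(x_i)}$ meets each of these cosets, so $K=(K\cap W)U$. Since $UK=K$, induction gives $K^m=(K\cap W)^mU\subset WU$ for all $m\geq1$. Thus $\langle K\rangle$ is bounded. It follows that $\overline N$ is locally elliptic, hence trivial.
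\end{proof}

\begin{prop}\label{first step}
There is a correction $f'$ of $f$ such that $\Delta_{f'}$ has a locally elliptic open normal subgroup with quotient $\ZZ^n$, for some $n\geq0$.
\end{prop}

\begin{proof}
Suppose first that $\Delta$ has trivial locally elliptic radical. For a compact open subgroup $V<\Delta$, let
\[V^*=\{v\in\Delta:v^{f(\Gamma)}\subset V\}.\]
This is a tame subgroup. We claim that every tame set $B\subset\Delta$ meets only finitely many left cosets of $V^*$. It suffices to find a compact open subgroup $V_1$ with $B^{-1}B\cap V_1\subset V^*$, since $B$ meets finitely many left cosets of $V_1$. If there were none, we would have nets $v_i\to1$ in $B^{-1}B$ and $x_i$ in $\Gamma$ with $v_i^{f(x_i)}\notin V$. These conjugates are bounded, because $B^{-1}B$ is tame. A convergent subnet contradicts Lemma \ref{no limits}, and the claim follows.

Fix compact open subgroups $U,V<\Delta$ with $V^S\subset U$, and put $W=U^*$. By \eqref{products}, we have $(V^*)^{f(x)^{-1}f(y)}\subset V^S\subset U$ for all $x,y\in\Gamma$. That is, $V^*\subset W^{f(x)}$ for all $x$. So each set $(sW)^{f(x)}$, with $s\in S$ and $x\in\Gamma$, is a union of left cosets of $V^*$ inside the tame set $(SW)^{f(\Gamma)}$. By the claim there are finitely many such sets, and also finitely many sets $sW$. Therefore Lemma \ref{finite} applies to
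\[\Theta=\{g\in G:(sW)^g=sW\text{ for all }s\in S\}.\]
We obtain a correction $f'=fb$ with values in $\Theta$, where $b$ takes finitely many values in $\Lambda$.

By \eqref{newdefect}, $D_{f'}\subset S^m$ for some $m$. The group $\Lambda_{f'}<\Theta$ normalises $W$, as well as the tame set $(SW)^m\supset D_{f'}$. By the claim, $\Lambda_{f'}/(\Lambda_{f'}\cap W)$ is generated by a finite conjugation-invariant set. Its centre thus has finite index, and its commutator subgroup is finite by Schur's theorem. Hence $[\Lambda_{f'},\Lambda_{f'}]$ is bounded.

In general, apply this argument modulo the locally elliptic radical $R$ of $\Delta$, which is normal in $G$. The correction lifts by Remark \ref{lifting}. For the lift $f'$, the group $[\Lambda_{f'},\Lambda_{f'}]$ is bounded modulo $R$, so its closure $N_0$ is locally elliptic. The group $\Delta_{f'}/N_0$ is abelian, compactly generated and totally disconnected, so it has a compact open subgroup with quotient $\ZZ^n$. The preimage of this subgroup is as required.
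\end{proof}

\subsection{Levi subgroups}

From now on we assume that $\Delta$ has a locally elliptic open normal subgroup $N$ with $\Delta/N\cong\ZZ^n$. Fix $t\in\Lambda$, and define subgroups
\begin{align*}
P^\pm&=\{g\in\Delta:\{g^{t^{\pm k}}:k\geq0\}\text{ is bounded}\},\qquad L=P^+\cap P^-,\\
C^\pm&=\{g\in\Delta:g^{t^{\pm k}}\to1\text{ as }k\to+\infty\}.
\end{align*}
We call $L$ the \emph{Levi subgroup} of $t$ in $\Delta$. Clearly $C^\pm$ is normal in $P^\pm$ and is contained in $N$. We use three facts about totally disconnected locally compact groups.
\begin{itemize}
\item[(W1)] The groups $P^\pm$ are closed, and there is a compact open subgroup $U<\Delta$ with $U=(U\cap P^+)(U\cap P^-)$, namely any subgroup tidy for $t$ \cite{W94}.
\item[(W2)] $P^\pm=LC^\pm$ \cite[Section 3]{BW}. The metrisability assumption of that paper is removed in \cite{Jaw,Glo}.
\item[(W3)] For each $g\in\Delta$ there is a compact open subgroup $U_g$ with the following property: for all $g'$ close enough to $g$, there is $r\in U_g$ such that $r^{-1}(g')^kr\in U_gg^k$ for all $k\in\ZZ$ \cite[Lemma 3.3 in the arXiv version]{CRW}.
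\end{itemize}

A compact subset of $P^\pm$ has bounded orbit under $\{t^{\pm k}:k\geq0\}$. Indeed, $\Delta$ is $\sigma$-compact, so by Baire's theorem some non-empty open subset of $P^\pm$ has bounded orbit, and finitely many of its translates cover any compact set. In particular, compact subsets of $L$ have bounded $\langle t\rangle$-orbits.

\begin{lemma}\label{levi part}
If $X\subset P^\pm$ is compact, then $L\cap XC^\pm$ is bounded.
\end{lemma}

\begin{proof}
Let $X'$ be the closure of the orbit of $X$ under $\{t^{\pm k}:k\geq0\}$. If $l\in L\cap XC^\pm$, then $l^{t^{\pm k}}\in L\cap X'U$ for large $k$. So $l$ belongs to the $\langle t\rangle$-orbit of the compact set $L\cap X'U$.
\end{proof}

The next lemma is where local ellipticity is essential. Its conclusion fails for a diagonal element of $\mathrm{SL}_2(\mathbb Q_p)$ that generates an unbounded subgroup.

\begin{lemma}\label{proper}
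If $K\subset\Delta$ is compact, then $C^+C^-\cap LK$ is bounded.
\end{lemma}

\begin{proof}
We have to bound the products $ab$, with $a\in C^+$ and $b\in C^-$, such that $lab\in K$ for some $l\in L$. Here $ab\in N$, and $K$ meets finitely many cosets of $N$. After multiplying $K$ on the left by a finite subset of $L$, we may thus assume that $l\in N$, and then that $K\subset N$. Enlarging $K$, we may assume that it is a compact open subgroup of $N$ containing $U$. Put $K_\pm=K\cap P^\pm$.

\emph{Step 1: the elements $g=pb\in K$, with $p\in P^+\cap N$ and $b\in C^-$, lie in finitely many double cosets $K_+gK_-$.} Let $\mu$ and $\nu$ be left Haar measures on $N$ and $L$. As the double cosets are disjoint subsets of $K$, it suffices to bound $\mu(K_+gK_-)$ from below.

Choose a compact open subgroup $J<N$ containing $K$, $p$ and $b$, and put $J_\pm=J\cap P^\pm$. The compact group $J_+\times J_-$ acts transitively on $J_+J_-$ by $(u,v)\cdot y=uyv^{-1}$, and preserves $\mu$. The stabiliser of $g$ is $\{(pzp^{-1},z^b):z\in J\cap L\}$. Its intersection with $K_+\times K_-$ corresponds to the open subgroup
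\[Z_g=\{z\in J\cap L:pzp^{-1}\in K_+,\ z^b\in K_-\}.\]
Therefore
\[\mu(K_+gK_-)=\mu(J_+J_-)\,\frac{[J\cap L:Z_g]}{[J_+:K_+]\,[J_-:K_-]}.\]
The same formula holds for $p=b=1$, with the same $J$. Dividing one by the other, we get
\[\mu(K_+gK_-)=\mu(K_+K_-)\,\frac{\nu(K\cap L)}{\nu(Z_g)}.\]
Now $K_+K_-\supset U$ has positive measure. Moreover $Z_g\subset L\cap bK_-b^{-1}\subset L\cap K_-C^-$. The last set does not depend on $g$, and is bounded by Lemma \ref{levi part}. This gives the lower bound.

\emph{Step 2: conclusion.} Let $p_ib_i$ be representatives, of the above form, for the finitely many double cosets. If $lab\in K$, then $lab=k_+p_ib_ik_-$ for some $i$ and some $k_\pm\in K_\pm$. The element
\[z=(k_+p_i)^{-1}la=b_ik_-b^{-1}\]
lies in $P^+\cap P^-=L$ and in $b_iK_-C^-$, so it is uniformly bounded by Lemma \ref{levi part}. Hence $la=k_+p_iz$ lies in a fixed compact set $X\subset P^+$. Then $l\in L\cap XC^+$ is uniformly bounded, and so is $ab\in l^{-1}K$.
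\end{proof}

\begin{prop}\label{into levi}
There is a correction $h$ of $f$ with $\Delta_h\subset L$.
\end{prop}

\begin{proof}
For $g,g'\in\Delta$, write $g\sim g'$ if $\{(g')^kg^{-k}:k\in\ZZ\}$ is bounded. By (W3), Lemma \ref{frattini} applies to this relation and to $t$. The group $\Theta$ consists of the elements of $G$ with bounded $\langle t\rangle$-orbit under conjugation. So $\Theta\cap\Delta=L$, and $\Theta$ normalises $C^+$ and $C^-$. On a finite-index subgroup $\Gamma'$ we can write
\[f(x)=h(x)r(x),\qquad h(x)\in\Theta,\]
with $r\colon\Gamma'\to\Delta$ bounded.

By density, $r(\Gamma')\subset UF$ for a finite set $F\subset\Lambda$. By (W1) and (W2), $U\subset LC^+C^-$. Absorbing an element of $L$ into $h(x)$, we may assume that
\[r(x)=c(x)\lambda(x),\qquad c(x)\in C^+C^-\cap LU,\quad\lambda(x)\in F.\]
The new map $r$ is still bounded, by Lemma \ref{proper}. We show that its image is tame.

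Expanding $f(xy)=f(x)f(y)d_f(x,y)$ gives
\[r(x)^{h(y)}=d_h(x,y)\cdot r(xy)\,d_f(x,y)^{-1}\,r(y)^{-1},\]
and $d_h(x,y)\in\Theta\cap\Delta=L$. The elements $\lambda(x)^{h(y)}=\lambda(x)^{f(y)r(y)^{-1}}$ form a bounded set. So there is a compact set $K\subset\Delta$ with $c(x)^{h(y)}\in LK$ for all $x,y\in\Gamma'$. But we also have $c(x)^{h(y)}\in C^+C^-$, so these elements form a bounded set by Lemma \ref{proper}. It follows that $r(\Gamma')^{f(\Gamma')}$ is bounded.

Thus $h$ is a correction of $f$. Its defect set lies in the closed subgroup $L$.
\end{proof}

\subsection{From locally elliptic to compact}

\begin{proof}[Proof of Proposition \ref{tdlc prop}]
By Proposition \ref{first step}, we may assume that there is a surjection $\pi\colon\Delta\to\ZZ^n$ with open locally elliptic kernel $N$. The defect group of any correction has the same form, so Proposition \ref{into levi} applies to it. Choose a correction $f_0$ for which the rank $m$ of $\pi(\Delta_{f_0})$ is minimal. For every correction $f'$ of $f_0$, the group $\pi(\Lambda_{f'})=\pi(\Delta_{f'})$ then has finite index in $\pi(\Delta_{f_0})$.

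For $j=1,\dots,m$ in turn, choose $t_j\in\Lambda_{f_{j-1}}$ so that $\pi(t_1),\dots,\pi(t_j)$ are linearly independent. Let $L_j$ be the Levi subgroup of $t_j$ in $\Delta_{f_{j-1}}$, and let $f_j$ be a correction of $f_{j-1}$ with $\Delta_{f_j}\subset L_j$. Set $f'=f_m$ and $N'=N\cap\Delta_{f'}$. We have to show that $N'$ is compact.

For each $j$ there is $s_j\in\Delta_{f'}$ of the form $s_j=t_j^{k_j}n_j$, with $k_j\geq1$ and $n_j\in N\cap L_j$. If $X\subset N'$ is compact, then the $\langle t_j\rangle$-orbit of $X\cup\{n_j\}\subset L_j$ is a bounded subset of $N$. It generates a bounded subgroup, which is normalised by $s_j$. Hence compact subsets of $N'$ have bounded $\langle s_j\rangle$-orbits.

The group $\Delta''=\langle s_1,\dots,s_m\rangle N'$ is open of finite index in $\Delta_{f'}$, so it is compactly generated. It is therefore generated by the $s_j$ and a compact subgroup $K_0<N'$, which we choose to contain all $[s_i^{\pm1},s_j]$. Let $K_j$ be the closed subgroup generated by the $\langle s_j\rangle$-orbit of $K_{j-1}$. These are compact subgroups of $N'$.

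We check by induction that $s_1,\dots,s_j$ normalise $K_j$. This is clear for $s_j$. Let $s=s_i^{\pm1}$ with $i<j$, and let $g\in\langle s_j\rangle$. Since $[s,s_j]\in K_j$, the coset $sK_j$ is invariant under conjugation by $s_j$, so $s^g=sk$ for some $k\in K_j$. By induction $s^g$ normalises $K_{j-1}^g$. Hence $(K_{j-1}^g)^s=(K_{j-1}^g)^{k^{-1}}\subset K_j$, and so $K_j^s\subset K_j$, as desired.

Consequently $K_m\lhd\Delta''$, and the quotient is abelian and generated by the $s_j$. As the $\pi(s_j)$ are linearly independent, $\pi$ is injective on this quotient. So $N'=K_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tdlc}]
By Proposition \ref{tdlc prop}, we may assume that $\Delta/O\cong\ZZ^m$ with $O$ compact and open. Being the largest compact subgroup of $\Delta$, the group $O$ is normal in $G$. Lemma \ref{finite} gives a correction $f'$ whose values centralise $\Delta/O$. Take $G'=\overline{\langle f'(\Gamma')\rangle}$ and $C=O\cap\Delta_{f'}$. Then $\Delta_{f'}/C$ is free abelian of finite rank and central in $G'/C$, and $D_{f'}C$ is a bounded normal subset of $G'$. (Part (2) of Theorem \ref{main} will be proved for any $f'$, $G'$ and $C$ of this form satisfying part (1).)
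\end{proof}

\section{The Lie case}\label{s:lie}

In this section $\Delta$ is a Lie group, possibly with infinitely many components. Let $\frakd$ be its Lie algebra, let $\Ad$ be the action of $G$ on $\frakd$, and write $X^g=\Ad(g)^{-1}X$. The first lemma is the counterpart of the boundedness results of \cite[Section 5.2]{DFHM}.

\begin{lemma}\label{all tame}
If $\Delta^0$ has no non-trivial compact normal subgroup, then every bounded subset of $\Delta$ is tame.
\end{lemma}

\begin{proof}
Let $\mathcal E\subset\mathrm{End}(\frakd)$ be the linear span of $\Ad(\Lambda)$. Every element of $\mathcal E$ has bounded orbit under conjugation by $\Ad f(\Gamma)$. Being closed, $\mathcal E$ contains $\Ad(\Delta)$, and hence also $\ad(\frakd)$. So for each $X\in\frakd$, the set $X^{f(\Gamma)}$ is bounded modulo the centre $\frakz$ of $\frakd$. Write $X^{f(x)}=Y_x+Z_x$, with $Y_x$ bounded and $Z_x\in\frakz$.

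Suppose that $\exp X\in\Lambda$. Then the elements $\exp Z_x=\exp(-Y_x)(\exp X)^{f(x)}$ are bounded. The identity component of the centre of $\Delta^0$ is closed and contains no circle, so $\exp|_\frakz$ is proper. Thus $X^{f(\Gamma)}$ is bounded.

The vectors $X$ with $\exp X\in\Lambda$ are dense near $0$, so they span $\frakd$. The operators $X\mapsto X^{f(x)}$ are therefore uniformly bounded, and the exponential of a ball is a tame identity neighbourhood. Finitely many of its $\Lambda$-translates cover any bounded subset of $\Delta$.
\end{proof}

For $g\in\Delta$, let $\frakh_g\subset\frakd$ be the generalised $1$-eigenspace of $\Ad(g)$. It is a subalgebra, and we let $H_g$ be the corresponding connected Lie subgroup. The next proof adapts the classical argument for the local conjugacy of Cartan subalgebras.

\begin{lemma}\label{cartan}
Suppose that every bounded subset of $\Delta$ is tame, and let $t\in\Delta$. Then $f$ has a correction with values in $\Theta_t=\{g\in G:(tH_t)^g=tH_t\}$.
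\end{lemma}

\begin{proof}
Write $g\sim g'$ if $gH_g=g'H_{g'}$. It suffices to check the hypothesis of Lemma \ref{frattini}, since the resulting map $r$ will have tame image. The set $T=\overline{t^{f(\Gamma)}}$ is compact. The characteristic polynomial of $\Ad$ is constant on $T$, and hence so is $\dim\frakh_g$.

Fix $g\in T$ and consider the map $H_g\times\Delta^0\to\Delta$ given by $(h,r)\mapsto(gh)^r$. After left translation by $g^{-1}$, its derivative at $(1,1)$ is $(X,Y)\mapsto X+Y-Y^g$, which is onto. So every $g'$ close to $g$ has the form $(gh)^r$, with $h$ and $r$ close to $1$ in $H_g$ and $\Delta^0$. For such $h$, the operator $\Ad(gh)$ preserves $\frakh_g$ and does not have the eigenvalue $1$ on $\frakd/\frakh_g$. Hence $\frakh_{gh}\subset\frakh_g$. If $g'\in T$, then the dimensions agree, so $gh\sim g$ and $g'\sim g^r$.
\end{proof}

\begin{prop}\label{lie prop}
There are a correction $f'\colon\Gamma'\to G$ of $f$ and a compact subgroup $C<\Delta_{f'}$, normalised by $f'(\Gamma')$, such that $\Delta_{f'}/C$ is torsion-free and nilpotent.
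\end{prop}

\begin{proof}
Replace $f$ by a correction whose defect group has minimal dimension. Then the defect group of every correction of $f$ contains $\Delta^0$. By Remark \ref{lifting}, we may factor out the largest compact normal subgroup of $\Delta^0$, and this property persists. Lemmas \ref{all tame} and \ref{cartan} now apply.

Let $t\in\Delta$, and let $f_t$ be a correction with values in $\Theta_t$. The closure of $\Lambda_{f_t}\subset\Theta_t\cap\Delta$ contains the open subgroup $\Delta^0$. Hence
\begin{equation}\label{dense}
\Theta_t\cap\Delta^0\text{ is dense in }\Delta^0\quad\text{for every }t\in\Delta.
\end{equation}
Since $\Theta_t$ normalises $H_t$, it follows that $\frakh_t$ is an ideal of $\frakd$.

First take $t=\exp X$, with $X\in\frakd$ small and regular. Then $\frakh_t$ is a Cartan subalgebra, so it is nilpotent and is its own normaliser. Thus $\frakd=\frakh_t$ is nilpotent. The maximal compact subgroup of a connected nilpotent Lie group is central, so that of $\Delta^0$ is trivial. Hence $\Delta^0$ is simply connected, and its connected Lie subgroups are closed.

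Now let $t\in\Delta$ be arbitrary. We have $t^{-1}t^r\in H_t$ for $r\in\Theta_t$, and so for all $r\in\Delta^0$ by \eqref{dense}. Differentiating, we see that $\Ad(t)$ acts trivially on $\frakd/\frakh_t$. By the definition of $\frakh_t$, this forces $\frakh_t=\frakd$. So $\Ad(\Delta)$ consists of unipotent operators.

Finally, Lemma \ref{finite} gives a correction $f'$ whose values centralise $\Delta/\Delta^0$. Then $\Delta_{f'}/\Delta^0$ is a finitely generated abelian group. The successive quotients of the lower central series of $\Delta^0$ are vector spaces on which $\Delta_{f'}$ acts unipotently. By Kolchin's theorem, this series has a finite refinement on whose quotients $\Delta_{f'}$ acts trivially. So $\Delta_{f'}$ is nilpotent. Its torsion elements form a characteristic subgroup $C$. This subgroup meets $\Delta^0$ trivially, so it embeds in $\Delta_{f'}/\Delta^0$ and is finite.
\end{proof}

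\section{Proof of the main theorem}\label{s:proof}

Now $\Delta$ is arbitrary. We use the Gleason--Yamabe theorem \cite{MZ} in the following form. Every locally compact group has an almost connected open subgroup; and an almost connected group has a largest compact normal subgroup, the quotient by which is a Lie group.

\subsection{Reduction to the Lie case}

To apply Section \ref{s:tdlc} to $\Delta/\Delta^0$, we need to lift corrections.

\begin{lemma}\label{lift connected}
Suppose that $\Delta^0$ has no non-trivial compact normal subgroup, and let $q\colon G\to G/\Delta^0$ be the quotient. Then every correction of $qf$ lifts.
\end{lemma}

Choose an open subgroup of $\Delta$ with a compact normal subgroup $U$ such that the quotient is a Lie group. Then $U\cap\Delta^0=1$, so $U$ centralises $\Delta^0$, and $\Delta^0U$ is open in $\Delta$. Let $Y$ be the centraliser of $\Delta^0$ in $\Delta$, which is normal in $G$. The group $Z=Y\cap\Delta^0$ is central in $Y$ and has no non-trivial compact subgroup. Call an element \emph{elliptic} if it generates a bounded subgroup.

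\begin{claim}\label{elliptic}
If $X\subset Y$ consists of elliptic elements and $q(X)$ is bounded, then $X$ is bounded.
\end{claim}

\begin{proof}
The group $q(Y)\supset q(U)$ is open in $\Delta/\Delta^0$. In a totally disconnected locally compact group the set of elliptic elements is closed \cite{W95}, and is a union of compact open subgroups. So finitely many compact open subgroups of $q(Y)$ cover $q(X)$, and we may assume that $q(X)$ lies in one of them, say $K$.

Choose an open normal subgroup $K_1\lhd K$ contained in $q(U)$. Put $Y_1=Y\cap q^{-1}(K)$ and $U_1=U\cap q^{-1}(K_1)$. Then $Y\cap q^{-1}(K_1)=Z\times U_1$ is normal of finite index in $Y_1$. Its set of elliptic elements is $U_1$, so $U_1\lhd Y_1$. In $Y_1/U_1$, the subgroup $Z$ is central, open and of finite index. Two elliptic elements in the same coset of $Z$ commute, so they differ by an elliptic element of $Z$ and are equal. Hence $X$ meets finitely many cosets of $U_1$.
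\end{proof}

\begin{proof}[Proof of Lemma \ref{lift connected}]
Let $B\subset\Delta/\Delta^0$ be tame for $qf$. By density, $B\subset q(F)q(U)$ for a finite set $F\subset\Lambda$. Put $B_0=\{u\in U:q(u)\in q(F)^{-1}B\}$. Claim \ref{elliptic} applies to $B_0^{f(\Gamma)}$, so $B_0$ is tame. Thus $FB_0$ is a tame subset of $\Delta$ whose image contains $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We find $f'$ among the corrections of $f$, and take $G'=\overline{\langle f'(\Gamma')\rangle}$. By Remark \ref{lifting}, at any stage we may factor out a compact subgroup of $\Delta$ that is normal in $G$. So we may assume the hypothesis of Lemma \ref{lift connected}.

Apply Proposition \ref{tdlc prop} to $qf$, and lift the result to a correction $f_1$ of $f$. The group $\Delta_{qf_1}$ has a largest compact subgroup, which is open. Its preimage $J<\Delta$ is almost connected, and $J\cap\Delta_{f_1}$ is open in $\Delta_{f_1}$. The values of $f_1$ normalise $J$, and hence also the largest compact normal subgroup $C_1$ of $J$. Since $J/C_1$ is a Lie group, so is $\Delta_{f_1}/(C_1\cap\Delta_{f_1})$. We factor out $C_1\cap\Delta_{f_1}$ and conclude by Proposition \ref{lie prop}.
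\end{proof}

\subsection{Enlarging the target}\label{s:endgame}

We no longer assume that the image of a quasihomomorphism generates a dense subgroup of its target. The next lemma plays the role of the last modification in \cite[Section 5.4]{DFHM}.

\begin{lemma}\label{straighten}
Let $f\colon\Gamma\to G$ be a quasihomomorphism. Let $M\lhd G$ be a closed subgroup that is a connected, simply connected nilpotent Lie group, and let $\alpha\colon G\to\Aut(M)$ be the action by conjugation. Suppose that $\alpha(f(\Gamma))$ is bounded and that $\alpha(D_f)\subset\Inn(M)$. Then there are a compact subgroup $B<\Aut(M)$ and a bounded map $b\colon\Gamma\to M$ such that $fb$ is a quasihomomorphism with values in $\alpha^{-1}(B)$.
\end{lemma}

\begin{proof}
The group $\Inn(M)$ is a closed normal unipotent subgroup of the real algebraic group $\Aut(M)$. The map $\Gamma\to\Aut(M)/\Inn(M)$ induced by $f$ is a homomorphism with bounded image. Let $Q<\Aut(M)$ be the preimage of the closure of that image. Then $Q$ is a Lie group with a connected, simply connected nilpotent normal subgroup $\Inn(M)$ and compact quotient. Such an extension splits: $Q=B\ltimes\Inn(M)$ for a maximal compact subgroup $B<Q$ \cite[Chapter XV]{Hoch}.

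The $\Inn(M)$-component of $\alpha(f(x))$ is bounded, so there is a bounded map $b\colon\Gamma\to M$ with $\alpha(f(x)b(x))\in B$. Bounded subsets of $M$ are tame, because $\alpha(f(\Gamma))$ is bounded. So $fb$ is a quasihomomorphism by Lemma \ref{correction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Rename $G'/C$ as $G$ and $\Gamma'$ as $\Gamma$, and let $f$ be the map induced by $f'$. Then $\Delta\lhd G$ is a compactly generated torsion-free nilpotent Lie group. We use its Mal'cev completion \cite[Chapter II]{Rag}: $\Delta$ is a closed, cocompact, Zariski-dense subgroup of a connected, simply connected nilpotent Lie group $M$, and each automorphism of $\Delta$ extends uniquely to $M$. Write $\iota\colon\Delta\to M$ for the inclusion, and $\frakm$ for the Lie algebra of $M$.

We obtain an action $\alpha\colon G\to\Aut(M)\subset\mathrm{GL}(\frakm)$. By Zariski-density, $\log\iota(\Lambda)$ spans $\frakm$. It follows that $\alpha$ is continuous, and that the operators $\alpha(f(x))^{\pm1}$ are uniformly bounded.

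By uniqueness of extensions, $\delta\in\Delta$ acts on $M$ as $\iota(\delta)$ does. So the elements $\delta\,\iota(\delta)^{-1}$ of $G\ltimes M$ centralise $M$, and form a closed normal subgroup. Let $\widehat G$ be the quotient by this subgroup. The closed subgroups $G\ltimes\iota(\Delta)$ and $\Delta\ltimes M$ contain the kernel, and their images in $\widehat G$ are copies of $G$ and $M$. Thus $G$ is closed and cocompact in $\widehat G$, while $M$ is closed and normal in $\widehat G$ and contains $D_f$.

Apply Lemma \ref{straighten} in $\widehat G$, and put $f''=fb$ and $G''=\alpha^{-1}(B)<\widehat G$. Since $\Inn(M)$ has no non-trivial compact subgroup, $M\cap G''$ is the centre $A$ of $M$. It contains $D_{f''}$ by \eqref{newdefect}. Finally, $A$ is a vector group on which $G''$ acts through the compact group $B$, so it is rigid.
\end{proof}

\begin{proof}[Proof of Corollary \ref{h2b}]
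We argue as in \cite{DFHM}. Since $D_{f''}\subset A$, the formula $a\cdot x=a^{f''(x)}$ defines an orthogonal action of $\Gamma'$ on $A$. By \eqref{cocycle}, $d_{f''}$ is a bounded $2$-cocycle for this action. The induced representation of $\Gamma$ is finite-dimensional and orthogonal, so $H^2_b(\Gamma';A)=0$ by the induction isomorphism \cite[Section 10.1]{Mon}. Hence $d_{f''}(x,y)=b(x)\cdot y+b(y)-b(xy)$ for a bounded map $b\colon\Gamma'\to A$. By \eqref{newdefect}, $f''b$ is a homomorphism.
\end{proof}

\begin{remark}\label{algebraic}
Here is how the normal defect theorem of \cite{DFHM} follows. Let $G<\mathrm{GL}_d(\RR)$ be algebraic. By Theorem \ref{main}(1), we may assume that $\Delta/C$ is nilpotent, with $C$ compact and normalised by $f(\Gamma)$. We may also assume that $\langle f(\Gamma)\rangle$ is Zariski-dense in $G$. Let $\mathbf C<\mathbf P$ be the complex Zariski-closures of $C$ and $\Delta$; they are normalised by $G$, and $\mathbf C(\RR)=C$.

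The nilpotent algebraic group $\mathbf P/\mathbf C$ is the direct product of its semisimple part $\mathbf R/\mathbf C$ and its unipotent part. So $\mathbf P(\RR)=R\times M$, where $R=\mathbf R(\RR)$ and $M$ is the unipotent radical. The group $\mathbf R/\mathbf C$ has a central torus of finite index. Its torsion elements are thus Zariski-dense, with finitely many of each order, so a finite-index subgroup of $G$ centralises it. Hence bounded subsets of $R$ have bounded $G$-orbits.

The linear span of $\Lambda$ in the matrix algebra contains $M$ and its Lie algebra, so $f(\Gamma)$ has bounded image in $\Aut(M)$. Lemma \ref{straighten} now applies inside $G$. It gives a bounded modification with values in the algebraic group $\alpha^{-1}(B)$ and with defect set in $R\times M$. This modification has normal defect.
\end{remark}

\section{Counterexample to normal defect}\label{s:cex}

The construction has two parts. Rounding a line of irrational slope to lattice points creates defects in two directions, and we arrange that these directions do not commute. Three rotating planes then force every bounded modification to round as well.

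\begin{proof}[Proof of Theorem \ref{counterexample}]
Let $M$ be the simply connected free nilpotent Lie group of class $c$ on two generators, with abelianisation $\ab\colon M\to\RR^2$. Put $\xi=(1,\sqrt2,\sqrt3)$, which lies in no proper rational subspace of $\RR^3$. Define a homomorphism
\[\psi\colon\RR\times M\to\RR^3,\qquad\psi(s,m)=s\xi-(0,\ab(m)).\]
Let $h\in\RR\times M$ act on $\CC^3$ by the diagonal matrix with entries $e^{2\pi i\psi_j(h)}$, $j=1,2,3$. The kernel of this action is $H=\psi^{-1}(\ZZ^3)$, which is also the stabiliser of $v=(1,1,1)$. Set
\[G=\CC^3\rtimes(\RR\times M),\qquad(w;h)(w';h')=(w+h\cdot w';hh').\]
This is a connected, simply connected solvable Lie group.

Choose a bounded sequence $(m_n)_{n\in\ZZ}$ in $M$ with $\ab(m_n)\equiv(n\sqrt2,n\sqrt3)$ modulo $\ZZ^2$, so that $(n,m_n)\in H$. Define
\[f(n)=(nv;n,m_n).\]
This map takes values in the direct product $\CC^3\times H$, and $d_f(n,p)=(0;0,m_p^{-1}m_n^{-1}m_{n+p})$. So $f$ is a quasihomomorphism.

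Let $f'\colon k\ZZ\to G'$ be a bounded modification, with $k\geq1$. Then $f'(n)=(nv+w_n;h_n)$, where $w_n$ and $\psi(h_n)-n\xi$ are bounded. Compare the $\CC^3$-coordinates of $f'(n+p)$ and $f'(n)f'(p)$. Since the action on $\CC^3$ is isometric, we find that $p(v-h_n\cdot v)$ is bounded as $p$ ranges over $k\ZZ$. Hence $h_n\cdot v=v$, that is, $h_n\in H$ for all $n\in k\ZZ$.

So $\varphi(n)=\psi(h_n)$ defines a quasihomomorphism $k\ZZ\to\ZZ^3$. Let $V\subset\RR^3$ be the span of $D_\varphi$, which is a rational subspace. We have $\varphi(jk)-j\varphi(k)\in V$ for all $j\geq1$. Dividing by $j$ and letting $j\to\infty$ gives $k\xi-\varphi(k)\in V$. Therefore $V+\RR\xi=V+\RR\varphi(k)$ is a rational subspace containing $\xi$, and so
\[V+\RR\xi=\RR^3.\]
Modulo $\RR\xi$, the map $\psi$ is $(s,m)\mapsto-(0,\ab(m))$. Thus there are $x,y\in D_{f'}$ whose $M$-coordinates project to a basis of $\RR^2$.

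The $M$-coordinate of $[x,y^j]$ has image in $\gamma_2(M)/\gamma_3(M)\cong\RR$ equal to $j$ times a non-zero number, where $\gamma_i(M)$ denotes the lower central series. So the conjugacy class of $x$ in $G'$ is unbounded, and $f'$ does not have normal defect.

Likewise, the $c$-fold commutator induces a non-zero multilinear map $(\RR^2)^c\to\gamma_c(M)$, so some $c$-fold commutator in $x$ and $y$ is non-trivial. As $\Delta_{f'}\subset\CC^3\times H$, the group $\Delta_{f'}$ is nilpotent of class exactly $c$.
\end{proof}

For $c=2$, the group $M$ is the Heisenberg group and $\dim G=10$. For every $c$, the group $G$ embeds as a closed cocompact subgroup of the real algebraic group $(\CC^3\rtimes\mathrm U(1)^3)\times\RR\times M$. In this larger group, $f$ is at bounded distance from the homomorphism $n\mapsto((nv,1),n,1)$, in agreement with Corollary \ref{h2b}.

\end{document}
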